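# A one-page proof of the Crocce–Mordecki threshold theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crocce and Mordecki gave necessary and sufficient conditions for a threshold rule to be optimal in the discounted stopping of a regular one-dimensional diffusion. We prove their theorem in full using only the Laplace transform of hitting times, the differential equation it satisfies, the strong Markov property and calculus. We use neither Dynkin's characterization of the value function, nor the Riesz representation theorem, nor stochastic calculus. Sticky points, skew points and reflecting endpoints are all allowed.

## 1. The theorem

### Setting

Let $X$ be a regular, non-terminating diffusion on an interval $I$ with endpoints $\ell<r$, scale function $s$ and speed measure $m$. Endpoints that belong to $I$ are reflecting. All intervals are understood to be intersected with $I$.

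Write $u^+$ for the right derivative of $u$ with respect to $s$. Feller's operator $L=\frac{d}{dm}\frac{d^+}{ds}$ is

$$
Lu(x)=\lim_{y\uparrow x,\ z\downarrow x}\frac{u^+(z)-u^+(y)}{m((y,z])},\qquad \ell<x<r .
$$

As in [6], at an endpoint belonging to $I$ it is defined as the limit of the interior values. (Section 4 covers the case where $Lu$ is only a density, defined $m$-almost everywhere.)

Fix $\alpha>0$ and put $T_y=\inf\{t\ge0:X_t=y\}$. The fundamental solutions $\psi$ and $\varphi$ are positive and continuous, with $\psi$ strictly increasing and $\varphi$ strictly decreasing. We use their two basic properties [4, Chapter II]:

$$
E_xe^{-\alpha T_y}=\begin{cases}\psi(x)/\psi(y),&x\le y,\\ \varphi(x)/\varphi(y),&x\ge y,\end{cases}\tag{1}
$$

$$
h^+(z)-h^+(y)=\alpha\int_{(y,z]}h\,dm\qquad\text{for } h\in\{\psi,\varphi\},\ \ \ell<y<z<r.\tag{2}
$$

The Green function is $G(x,y)=w^{-1}\psi(x\wedge y)\varphi(x\vee y)$, where the constant $w>0$ is the Wronskian. For a signed Radon measure $\eta$ on $I$ we write $G\eta(x)=\int G(x,y)\,\eta(dy)$, provided the integral converges absolutely for every $x$. In that case $\int_{[\ell,z]}\psi\,d|\eta|<\infty$ for every $z\in I$.

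Let $g:I\to[0,\infty)$ be a Borel reward. For a stopping time $\tau$ put

$$
H_\tau u(x)=E_x\big[e^{-\alpha\tau}u(X_\tau);\ \tau<\infty\big].
$$

The value function is $V=\sup_\tau H_\tau g$. A point $c\in I$ is an *optimal threshold* if $V=H_{\tau^*}g$ on $I$ for $\tau^*=\inf\{t\ge 0:X_t\ge c\}$. In the language of [6], the problem is then right-sided with $x^*=c$.

The hypothesis of [6] is the *right regularity condition*:

> **(RRC)** There are $x_1\in I$ and $\tilde g:I\to\mathbb R$ such that $\tilde g=g$ on $[x_1,r]$ and $\tilde g=G\nu$, where $\nu(dy)=(\alpha-L)\tilde g(y)\,m(dy)$.

Put $f=(\alpha-L)g$ wherever this is defined. Since $L$ is local, $d\nu=f\,dm$ on $(x_1,r]$.

### Statement

**Theorem.** *Assume (RRC) and let $c\in[x_1,r]$. Then $c$ is an optimal threshold if and only if*

$$
g(c)\ge w^{-1}\psi(c)\int_{(c,r]}\varphi f\,dm,\tag{A}
$$

$$
f(x)\ge0\quad\text{for all }x>c,\tag{B}
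$$

$$
g(x)\le g(c)\,\psi(x)/\psi(c)\quad\text{for all }x<c.\tag{C}
$$

*In that case the following also hold.*

**(a)** *$V=G\mu$, where $\mu$ is the non-negative measure*

$$
\mu=k\,\delta_c+\mathbf 1_{(c,r]}f\,m,\qquad 
k=\frac{g(c)-w^{-1}\psi(c)\int_{(c,r]}\varphi f\,dm}{w^{-1}\psi(c)\varphi(c)} .
$$

*That is, $V$ has representing measure $\mu$ on $I$ and no harmonic part.*

**(b)** *If $c>x_1$, then $k\le f(c)\,m(\{c\})$, or equivalently*

$$
g(c)\le w^{-1}\psi(c)\int_{[c,r]}\varphi f\,dm.\tag{D}
$$

*Moreover, no $z<c$ in $I$, put in place of $c$, satisfies both (B) and the strict form of (A). So if (A) is strict, $c$ is the smallest point with these two properties.*

This contains every assertion of [6, Theorem 3.1].

## 2. Earlier proofs, and what is new

### Earlier proofs

The proof of Crocce and Mordecki [6] follows Salminen's representation method [10]. An earlier version is in Crocce's thesis [5, Chapter 2]. The proof imports three results:

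- Dynkin's theorem that $V$ is the least $\alpha$-excessive majorant of $g$;
- existence and uniqueness of the Riesz decomposition, from which it gets the necessity of (A);
- the sign of Dynkin's operator in the stopping region, from which it gets the necessity of (B).

It then proves minimality by splitting $V-g$ into four integrals and estimating them in pairs.

The simplest related argument I know is that of Arkin and Slastnikov [1, Theorem 2]. They prove a differential form of the equivalence for Itô diffusions and rewards that are $C^2$ to the right of the threshold, using the Itô–Tanaka and Dynkin formulas. In [2] they weaken the smoothness assumption by invoking the Lamberton–Zervos characterization of excessive functions [9]. These settings exclude sticky and skew points.

One could also start from the theorem of Dayanik and Karatzas [8], which describes the value as a least concave majorant after a change of variables. That route imports the solution of the general stopping problem, and must still translate concavity into (A), (B) and the measure $\mu$.

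### What is new

The contribution is a proof of the whole theorem, for general diffusions, that needs none of these results. It rests on two short lemmas, both proved below. It never has to show that the value function is measurable, continuous or excessive, and it needs no localization or boundary classification. There are three main savings.

1. A single comparison of two hitting times (Lemma 1) gives sufficiency. Its equality case, with Rolle's argument, gives (B) at every point.
2. Inequalities (A) and (D) come together, as the two one-sided first-order conditions at a maximum of $g/\psi$ (Lemma 2).
3. Minimality follows from (C) and (D) in one line.

The third point reverses the order of [6], where (D) is presented as a consequence of minimality. Letting $z\uparrow c$ in the minimality statement yields (D) only if $f\ge0$ also just to the left of $c$, which is not among the hypotheses. Our order avoids this issue.

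The statement is also slightly stronger. The reward need not be lower semicontinuous, (D) does not require (A) to be strict, and minimality is proved among all $z\in I$ rather than only $z>x_1$.

### Credit

The individual ingredients are classical. Lemma 1 is the usual reason why hitting probabilities are excessive. Lemma 2 is an elementary form of the relation between a potential's derivative and its measure [9, 10]. Maximizing $g/\psi$ is the idea behind [3], and the one-sided conditions at the maximum appear, for Itô diffusions, in [1]. Testing with two-sided exit times is standard [8]. The identity in Step 1 is from [6] and is reproved here.

## 3. The proof

**Lemma 1.** *For every stopping time $\tau$ and every $y\in I$ we have $H_\tau G(\cdot,y)\le G(\cdot,y)$, with equality if $\tau\le T_y$.*

*Proof.* Let $T'=\inf\{t\ge\tau:X_t=y\}$. By (1) and the strong Markov property,

$$
G(x,y)=G(y,y)\,E_xe^{-\alpha T_y},\qquad H_\tau G(\cdot,y)(x)=G(y,y)\,E_xe^{-\alpha T'} .
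$$

Now $T'\ge T_y$, with equality if $\tau\le T_y$. ∎

**Lemma 2.** *Every function $u=G\eta$ is continuous. Moreover:*

*(i) if $c<r$ and $u/\psi\le u(c)/\psi(c)$ just to the right of $c$, then $\int_{[\ell,c]}\psi\,d\eta\ge0$;*

*(ii) if $c>\ell$ and $u/\psi\le u(c)/\psi(c)$ just to the left of $c$, then $\int_{[\ell,c)}\psi\,d\eta\le0$.*

*Proof.* The function $\rho=\varphi/(w\psi)$ is continuous and strictly decreasing, and $G(x,y)=\psi(x)\psi(y)\rho(x\vee y)$. Hence, for $x<z$,

$$
\frac{(u/\psi)(x)-(u/\psi)(z)}{\rho(x)-\rho(z)}=\int\frac{\rho(x\vee y)-\rho(z\vee y)}{\rho(x)-\rho(z)}\,\psi(y)\,\eta(dy).
$$

The fraction under the integral is $1$ for $y\le x$, is $0$ for $y\ge z$, and lies in $[0,1]$ in between. So the right side is locally bounded, which gives continuity. By dominated convergence, (i) follows on taking $x=c$ and $z\downarrow c$, and (ii) on taking $z=c$ and $x\uparrow c$. ∎

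### Step 1. The payoff of the threshold rule is $G\mu$

Define $k$ and the signed measure $\mu$ by the formulas in (a). By (1) and continuity of paths, $U=H_{\tau^*}g$ equals $g$ on $[c,r]$ and $g(c)\psi/\psi(c)$ on $[\ell,c]$.

For $x\ge c$, splitting $g(x)=G\nu(x)$ at $c$ gives

$$
g(x)=\frac{G(x,c)}{\psi(c)}\int_{[\ell,c]}\psi\,d\nu+\int_{(c,r]}G(x,y)f(y)\,m(dy).
$$

Taking $x=c$ shows that

$$
k\,\psi(c)=\int_{[\ell,c]}\psi\,d\nu,\tag{3}
$$

and therefore $g=G\mu$ on $[c,r]$. On $[\ell,c]$, both $U$ and $G\mu$ are multiples of $\psi$, and they agree at $c$. Hence $U=G\mu$ on $I$.

Note that (A) says $k\ge0$, (C) says $g\le U$, and (D) says $k\le\nu(\{c\})$.

### Step 2. Sufficiency, and (a)

Assume (A), (B) and (C). Then $\mu\ge0$ and $g\le U$. For every stopping time $\tau$, Tonelli's theorem and Lemma 1 give

$$
H_\tau g\le H_\tau U=\int H_\tau G(\cdot,y)\,\mu(dy)\le G\mu=U .
$$

So $c$ is an optimal threshold and $V=G\mu$.

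### Step 3. Necessity of (A) and (C), and (b)

Assume $V=U$. Stopping at once gives $g\le U$, which is (C). Starting at $c$ and stopping at $T_z$, for $z>c$, gives $g(z)\psi(c)/\psi(z)\le g(c)$. Thus $g/\psi$ attains its maximum over $I$ at $c$.

Apply Lemma 2 to $G\nu$, which equals $g$ on $[x_1,r]$, and use (3). Part (i) gives $k\ge0$, which is (A). (If $c=r$, then (A) just says $g(r)\ge0$.) If $c>x_1$, part (ii) gives $k\le\nu(\{c\})$, which is (D).

Still assuming $c>x_1$, suppose that $z<c$ and $f\ge0$ on $(z,r]$. By (C) and (D),

$$
\frac{g(z)}{\psi(z)}\le\frac{g(c)}{\psi(c)}\le\frac1w\int_{[c,r]}\varphi f\,dm\le\frac1w\int_{(z,r]}\varphi f\,dm .
$$

So the strict form of (A) fails at $z$. This proves (b).

### Step 4. Necessity of (B)

Assume $V=U$. Let $c<p<x<q<r$ and $\sigma=T_p\wedge T_q$. On $[p,q]$ the functions $G(\cdot,p)$ and $G(\cdot,q)$ are positive multiples of $\varphi$ and $\psi$. Since $\varphi/\psi$ is strictly decreasing, some combination $h=aG(\cdot,p)+bG(\cdot,q)$ agrees with $g$ at $p$ and $q$. By the equality case of Lemma 1,

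$$
h=H_\sigma h=H_\sigma g\le V=g\qquad\text{on }[p,q].\tag{4}
$$

So $v=g-h$ is continuous and non-negative on $[p,q]$, and vanishes at both ends. A continuous function whose right derivative is negative throughout an interval is strictly decreasing there. Since $v(x)\ge v(p)$, there is therefore $y\in(p,x)$ with $v^+(y)\ge0$. Likewise, since $v(q)\le v(x)$, there is $z\in(x,q)$ with $v^+(z)\le0$. By (2) and (4),

$$
\frac{g^+(z)-g^+(y)}{m((y,z])}\le\frac{h^+(z)-h^+(y)}{m((y,z])}\le\alpha\max_{[p,q]}g .
$$

Letting $p\uparrow x$ and $q\downarrow x$ gives $Lg(x)\le\alpha g(x)$. If $c<r\in I$, letting $x\uparrow r$ gives the same inequality at $r$. This proves (B), and the theorem. ∎

## 4. A complement: rewards with kinks

This section is not needed for the theorem. It shows that the same two lemmas handle rewards given by an arbitrary signed measure, a class for which [7, Section 3.2] gives a verification theorem.

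**Proposition.** *Instead of (RRC), assume only that $g=G\nu$ on $[x_1,r]$ for some signed Radon measure $\nu$. Then the theorem holds with $f\,dm$ replaced by $d\nu$, and with (B) read as "$\nu\ge0$ on $(c,r]$".*

*Proof.* Steps 1–3 and (4) are unchanged. It remains to show that $V=U$ implies $\nu\ge0$ on $(c,r]$.

With $p,q,a,b$ as in Step 4, put $\eta=a\delta_p+b\delta_q-\nu$. By (4), $G\eta\le0$ on $[p,q]$, with equality at both ends. Lemma 2(i) at $p$ and Lemma 2(ii) at $q$ give

$$
\int_{(p,q)}\psi\,d\nu=\int_{[\ell,p]}\psi\,d\eta-\int_{[\ell,q)}\psi\,d\eta\ge0 .
$$

Since $p<q$ in $(c,r)$ are arbitrary, $\nu\ge0$ on $(c,r)$.

Now suppose $c<r\in I$. Fix $p\in(c,r)$ and put $\eta=\nu-\lambda\delta_p$, where $\lambda=g(r)/G(r,p)$. Starting at $r$ and stopping at $T_x$ gives $g(x)\varphi(r)/\varphi(x)\le g(r)$. Hence $G\eta\le0$ on $[p,r]$, with equality at $r$. The equality means that $\int_{[\ell,r]}\psi\,d\eta=0$, while Lemma 2(ii) gives $\int_{[\ell,r)}\psi\,d\eta\le0$. Therefore $\nu(\{r\})=\eta(\{r\})\ge0$. ∎
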